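\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ha}{\check{\alpha}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spn}{span}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Faces of the closed convex hull of a highest weight module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhillon and Khare classified the faces of the convex hull of the weights of a
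highest weight module over a Kac--Moody algebra. In infinite type this hull
need not be closed, and its closure can have uncountably many further faces.
We classify all faces of the closure, with their inclusions and stabilizers,
for every Kac--Moody algebra and every highest weight module. The theorem of
Dhillon and Khare is recovered by intersecting with the hull.

The new faces are built from parabolic faces and from cones attached to
infinite reduced words. We prove that these cones are always simplicial, and
bound their dimension in terms of the Dynkin diagram. The bound is attained in
every dimension, and as a result the closure can have faces which are not
exposed. We also obtain the faces of the closed imaginary cone, and answer a
question of Dhillon and Khare on intersections of tangent cones.
\end{abstract}
\maketitle

\section{Introduction}

\textit{In what follows $\g$ is a complex Kac--Moody algebra, not assumed
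symmetrizable, with Dynkin diagram $I$, simple roots $\pi=\{\alpha_i\}$ and
Weyl group $W$, and $V$ is any $\g$-module of highest weight $\lambda$.}

Let $\conv V$ be the convex hull of the weights of $V$. For $S\subset I$, let
$\wt_S V$ be the set of weights lying in $\lambda+\Z\pi_S$. When $V$ is
finite-dimensional, it is classical that every face of $\conv V$ is a Weyl
group translate of some $\conv\wt_S V$; see Vinberg \cite{Vin}. The
coincidences among these faces were found in finite type by Cellini--Marietti
\cite{CM} and Khare \cite{Kh}. Dhillon and Khare \cite[Theorems 2.1, 2.2]{DK}
then proved both statements for all $\g$ and $V$. Later work has treated weak
faces \cite{Teja} and the polytopes of Demazure submodules \cite{BJK}.

In infinite type this leaves part of the boundary undescribed. For $\g$
indecomposable and $\dim V>1$, the set $\conv V$ is closed only when $\lambda$
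has finite stabilizer in the integrable Weyl group \cite[Theorem 2.5]{DK}. The
part that is missed can be large. The hull has countably many faces, but for
the fundamental representation of $E_{11}$ whose highest weight is stabilized
by $W(E_{10})$, the closure has an edge through $\lambda$ for every ray on the
boundary of the positive light cone of $E_{10}$.

In this paper we classify the faces of the closure $\overline{\conv V}$. There
are three obstacles to doing this by earlier methods.
\begin{enumerate}[(i)]
\item The new faces are in general irrational, and are not cut out by
functionals in the Tits cone. The classifications of faces of the Tits cone,
the imaginary cone and other invariant cones by Looijenga \cite{Loo}, Dyer
\cite{Dy} and Mokler \cite{Mok} concern these cones and not their closures.

\item The problem contains that of finding the faces of the closed imaginary
cone. This cone was studied by Dyer \cite{Dy} and Dyer--Hohlweg--Ripoll
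\cite{DHR}. Already for generic universal Coxeter groups, the dimension and
structure of the pieces added on taking the closure are left open in
\cite{Dy}.

\item As we shall see, some faces are not cut out by any functional.
\end{enumerate}

We instead follow a point of the closure under the numbers game \cite{Moz}. If
the game does not terminate, it produces infinite reduced words, and each word
has an associated cone. The main difficulty is to find the faces of these
cones. We show by a rescaling argument that they are simplicial.

\section{Statement of results}\label{S2}

Let $J$ be the set of $i\in I$ for which $f_i$ acts locally nilpotently on
$V$. As in \cite{DK}, a node $i$ is \emph{active} if $i\notin J$ or
$(\ha_i,\lambda)>0$. Let $J_0\subset J$ be the set of inactive nodes. A
connected subdiagram is active if it contains an active node, and $S_{\min}$
is the union of the active components of $S\subset I$. Inactive components of
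$I$ have no effect on the weights of $V$, so we assume $I=I_{\min}$.

We write $\mu\leqslant\nu$ if $\nu-\mu\in\R^{\geqslant0}\pi$. Two subdiagrams
are \emph{orthogonal} if they are disjoint and no edge joins them. Put
\begin{gather*}
Q:=\{\mu\in\lambda+\R\pi: w\mu\leqslant\lambda\ \ \forall w\in W_J\},\qquad
Q_S:=Q\cap(\lambda+\R\pi_S),\\
Z_S:=\{y\in\R\pi_S: wy\geqslant0\ \ \forall w\in W_S\}.
\end{gather*}

\begin{defn}
Let $L\subset I$ be connected of indefinite type. An infinite reduced word
$\omega=s_{i_1}s_{i_2}\cdots$ in $W_L$ is \emph{filling} if every node of $L$
occurs in it infinitely often. Writing $w_n=s_{i_1}\cdots s_{i_n}$, its
\emph{end cone} is
\[
Y(\omega):=\{y\in Z_L: w_n^{-1}y\to0\}.
\]
\end{defn}

End cones are nonzero. Two end cones of $L$ coincide if the inversion sets of
the words differ by finitely many roots, and otherwise they meet only in $0$
(Proposition \ref{Pends}).

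\begin{defn}
A subset $S\subset I$ is \emph{admissible} if each of its components is active
or of infinite type. A \emph{face datum} $D=(S;F_1,\dots,F_m)$, $m\geqslant0$,
consists of an admissible $S$ and nonzero faces $F_c$ of end cones $Y_c$ of
connected indefinite subdiagrams $L_c\subset J_0$, such that
$S,L_1,\dots,L_m$ are mutually orthogonal. We set
\[
G(D):=Q_S-F_1-\dots-F_m,\qquad T:=S\cup L_1\cup\dots\cup L_m,
\]
and let $T_d$ be the set of nodes of $J_0$ orthogonal to $T$.
\end{defn}

Our first result is the classification. Faces are taken to be nonempty.

\begin{theo}\label{Tmain}
We have $\overline{\conv V}=Q$, and the following hold.
\begin{enumerate}
\item The faces of $Q$ are exactly the sets $wG(D)$, with $w\in W_J$ and $D$ a
face datum. The dimension of $G(D)$ is $\sum_C d_C+\sum_c\dim F_c$. Here $C$
runs over the components of $S$, with $d_C=1$ if $C$ is inactive and affine,
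and $d_C=|C|$ otherwise.

\item $wG(D)=G(D')$ if and only if $S=S'$, the subdiagrams $L_c$ and $L'_c$
agree after renumbering, and
\[
w=(u,v_1,\dots,v_m,u')\in W_{J\cap S}\times W_{L_1}\times\dots\times W_{L_m}
\times W_{T_d}\quad\text{with } v_cF_c=F'_c\ \ \forall c.
\]

\item The faces contained in $G(D)$ are the sets $uG(D')$, where
$u\in W_{J\cap S}$, $S'\subset S$, and each cone of $D'$ is either supported
in $S$ or is a face of some $F_c$.

\item $G(D)$ is exposed if and only if $F_c=Y_c$ for all $c$.

\item $G(D)\cap\conv V=\conv\wt_{S_{\min}}V$. The $W_J$-translates of these
sets are all the faces of $\conv V$, and their closures are the faces $wG(D)$
with $m=0$ and $S=S_{\min}$.
\end{enumerate}
\end{theo}

Part (5), combined with (2) and (3), is the classification of Dhillon and
Khare. We do not use their classification in the proof. Parts (1)--(4) are
proved without the assumption $I=I_{\min}$. For $\lambda=0$ and $J=I$ they
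therefore classify the faces of $Z_I=-Q$, which is the closed imaginary cone
(cf.~\cite[\S5.8]{Kac}, \cite[Theorem 5.1]{Dy}).

To complete the classification one needs the faces of the end cones. Let
$r(L)$ be the largest number of mutually orthogonal connected subdiagrams of
infinite type in $L$.

\begin{theo}\label{Tsimplex}
Every end cone of $L$ is simplicial, of dimension at most $r(L)$.
\end{theo}

Thus each $F_c$ is specified by an end cone and a nonempty set of its extreme
rays. If $r(L)=1$, for instance if $L$ is hyperbolic or is a complete graph,
all end cones of $L$ are rays. For Lorentzian Coxeter systems, compare the work
of Chen--Labb\'e \cite{CL} on limit roots of infinite reduced words. In
general the bound cannot be improved:

\begin{theo}\label{Tsharp}
For every $d\geqslant1$ there is a connected diagram $L$, with symmetric
Cartan matrix and $r(L)=d$, that has an end cone of dimension $d$.
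In particular, there is a fundamental representation $V$ of a symmetric
Kac--Moody algebra of rank $11$ for which $\overline{\conv V}$ has faces that
are not exposed.
\end{theo}

We do not claim that $r(L)$ is attained for every diagram $L$, and we do not
determine the maximal dimension for each given $L$.

Theorem \ref{Tsimplex} is an analogue of the theorem of Katok \cite{Kat} and
Veech \cite{Ve} that the invariant measures of a minimal interval exchange
form a simplex of bounded dimension. That theorem suggested the statement, but
is not used in the proof. The example in Theorem \ref{Tsharp} is modelled on
the non-uniquely ergodic laminations of Gabai \cite{Ga} and
Leininger--Lenzhen--Rafi \cite{LLR}. Infinite reduced words up to finite
differences of inversion sets were studied by Lam--Thomas \cite{LT}, and
infinite sequences of reflections applied to points of the dual of the Tits
cone are used in \cite{Fu}.

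Finally, let $T_\mu V$ be the tangent cone of $\conv V$ at $\mu$. Dhillon and
Khare proved the next formula when $\lambda$ has finite stabilizer in $W_J$,
and asked whether this hypothesis is needed \cite[\S9]{DK}. It is not.

\begin{cor}\label{Ctangent}
For every $V$ we have $\conv V=\bigcap_{w\in W_J}T_{w\lambda}V$.
\end{cor}

\subsection*{Organization of the paper}
Section \ref{S3} fixes notation, and Section \ref{S4} gives the first
properties of end cones. Theorem \ref{Tmain} and Corollary \ref{Ctangent} are
proved in Section \ref{S5}, Theorem \ref{Tsimplex} in Section \ref{S6}, and
Theorem \ref{Tsharp} in Section \ref{S7}.

\section{Notation and preliminaries}\label{S3}

\subsection{Roots and diagrams}
The Cartan matrix is $A=(a_{ij})$, with $a_{ij}=(\ha_i,\alpha_j)$. For
$x=\sum x_i\alpha_i$ we write $\supp x$ for its support, $\hgt x=\sum x_i$,
and $x|_S=\sum_{i\in S}x_i\alpha_i$. The set of nodes outside $S$ adjacent to
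$S$ is $\partial S$. We write $\Phi_S$ for the real roots of $S$, and
$\Phi=\Phi_I$. For $\beta\in\Phi$ put $c_\beta(x):=(\check\beta,x)$, and
$c_i:=c_{\alpha_i}$. The integers $c_\beta(\beta')$ and $c_{\beta'}(\beta)$
have the same sign, and vanish together. Let
$N(w):=\{\beta\in\Phi^+:w^{-1}\beta<0\}$. For an infinite reduced word,
$N(\omega):=\bigcup_nN(w_n)$ consists of the roots
$\beta_t=w_{t-1}\alpha_{i_t}$. ``Almost all'' means all but finitely many.

For $C$ connected and $x\in\R\pi_C$, write $A_Cx:=(c_i(x))_{i\in C}$. We use
Vinberg's trichotomy \cite[Theorem 4.3]{Kac} in the following form.
\begin{enumerate}
\item[(V1)] $C$ has infinite type if and only if $A_Cx\leqslant0$ for some $x$
with all coordinates positive. If $C$ is indefinite, all coordinates of $A_Cx$
can be taken negative.
\item[(V2)] If $C$ has infinite type, $0\neq x\geqslant0$ and
$A_Cx\geqslant0$, then $C$ is affine and $A_Cx=0$.
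\end{enumerate}
The transpose $A^t$ has the same type as $A$. Objects attached to it, which
live in the span of the coroots, carry a check.

Let $M$ be affine. We recall from \cite[Chapter 6]{Kac} that $W_M$ preserves a
positive semidefinite form on $\R\pi_M$ whose radical is spanned by the null
root. We let $\delta=\delta_M$ be a positive multiple of the null root with
$\Phi_M+\delta=\Phi_M$. The translations in $W_M$ show that
$Z_M=\R^{\geqslant0}\delta$. The set $\Phi_M^+$ is a finite union of
\emph{strings} $\gamma+\Z^{\geqslant0}\delta$. For $\gamma\in\Phi_M$ there is
$n_\gamma=n_{-\gamma}>0$ with
\begin{equation}\label{Estring}
c_{\gamma+m\delta}(x)=c_\gamma(x)-m\,n_\gamma\,\ell_M(x),\qquad
\ell_M(x):=-(\check\delta,x)\qquad(x\in\R\pi,\ m\in\Z).
\end{equation}
Note that $\ell_M(x)$ is a combination of the $x_j$, $j\in\partial M$, with
strictly positive coefficients.

\subsection{The numbers game}
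If $c_i(x)>0$, to \emph{fire} $i$ is to replace $x$ by
$s_ix=x-c_i(x)\alpha_i$. A firing sequence $i_1,\dots,i_n$ takes $x$ to
$w_n^{-1}x$, and the amount subtracted at step $t$ is $c_{\beta_t}(x)>0$. The
word is reduced: if $\beta_t$ were the first negative one among these roots,
then $-\beta_t\in N(w_{t-1})$ would also have $c_{-\beta_t}(x)>0$. Hence
\begin{equation}\label{Edrop}
\hgt(x-w_n^{-1}x)=\sum_{\beta\in N(w_n)}c_\beta(x).
\end{equation}

\subsection{The sets $Q_S$}
A weight $\nu$ is \emph{$J$-dominant} if $c_j(\nu)\geqslant0$ for all
$j\in J$. In this case $w\nu\leqslant\nu$ for all $w\in W_J$.

\begin{lem}\label{LQ}
Let $S\subset I$.
\begin{enumerate}
\item $Q_S$ is an exposed face of $Q$, and equals
$\{\mu\in\lambda+\R\pi_S:w\mu\leqslant\lambda\ \forall w\in W_{J\cap S}\}$.
In particular $Z_S=Z_I\cap\R\pi_S$, and $Q_S=\lambda-Z_S$ if $S\subset J_0$.
\item $Q_S-\lambda$ is the direct product of the sets $Q_C-\lambda$, over the
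components $C$ of $S$.
\item If $\mu\in Q_S$ and $\beta\in\Phi_J^+\setminus\Phi_S$, then
$c_\beta(\mu)\geqslant0$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\sum_{i\notin S}(\lambda-\mu)_i$ exposes $Q_S$. Write $w\in W_J$
as $w'v$, with $v\in W_{J\cap S}$ and $w'$ minimal in its coset. Then
$w'\alpha_i>0$ for all $i\in S$. So $v\mu\in\lambda-\R^{\geqslant0}\pi_S$
implies $w\mu\leqslant w'\lambda\leqslant\lambda$. This gives (1), the
statement on $Z_S$ being the case $\lambda=0$, $J=I$. Part (2) follows. For
(3), examine a coordinate outside $S$ in the inequality
$s_\beta\mu\leqslant\lambda$.
\end{proof}

\subsection{Results from previous work}
We need the following descriptions of $\conv V$.

\begin{pro}[{\cite[\S3.5 and \S8]{DK}}]\label{PDK}\hfill
\begin{enumerate}
\item $\conv V$ is the convex hull of $W_J\lambda$ and the rays
$w(\lambda-\R^{\geqslant0}\alpha_i)$, for $w\in W_J$, $i\notin J$.
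\item Let $\nu=\lambda-x$ be $J$-dominant, with $x\geqslant0$. Then
$\nu\in\conv V$ if and only if every component of $J\cap\supp x$ contains a
node $j$ with $c_j(\lambda-x|_{I\setminus J})>0$.
\end{enumerate}
\end{pro}

The criterion in (2) holds whenever all components of $\supp x$ are active.
Indeed, a component of $J\cap\supp x$ then either contains an active node or
is adjacent to $\supp x\setminus J$.

\section{End cones}\label{S4}

In this section $I=L$ is connected and indefinite, and $Z:=Z_L$. The cone
$K:=\{x\geqslant0:A_Lx\leqslant0\}$ lies in $Z$, since $wx\geqslant x$ for
$x\in K$. By (V1) it has nonempty interior, so rational points are dense in
$Z$.

\begin{lem}\label{Lbasic}\hfill
\begin{enumerate}
\item Every rational point of $Z$ is $W$-conjugate to a point of $K$.
\item $(z,y)\leqslant0$ for all $z\in\check Z$ and $y\in Z$.
\item If $\beta(n)\in\Phi^+$, $0<t_n\to0$ and $t_n\beta(n)\to x$, then
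$x\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), clear denominators and take a conjugate of least height. By (1) for
$A^t$ and density, it suffices to check (2) for $z\in\check K$, where
$(z,y)=\sum y_i(z,\alpha_i)\leqslant0$. For (3), recall that each $w\in W$
makes only finitely many positive roots negative.
\end{proof}

\begin{pro}\label{Pends}
Let $\omega$ be filling and $Y=Y(\omega)$.
\begin{enumerate}
\item For $y\in Y$ we have $c_\beta(y)\geqslant0$ on $N(\omega)$ and
$c_\beta(y)\leqslant0$ on $\Phi^+\setminus N(\omega)$. Conversely, if $y\in Z$
and $c_\beta(y)\geqslant0$ for almost all $\beta\in N(\omega)$, then $y\in Y$.
Moreover $Y$ is a closed face of $Z$, different from $0$ and $Z$.
\item For $v\in W$, the cone $vY$ is again an end cone.
\item If $0\neq y\in Y$, then $\supp y=L$, and $c_\beta(y)\neq0$ for almost
all $\beta\in\Phi$.
\item If $N(\omega)$ and $N(\omega')$ have finite symmetric difference then
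$Y(\omega)=Y(\omega')$. Otherwise $Y(\omega)\cap Y(\omega')=0$.
\item If $0\neq z\in\check Y(\omega)$, then $Y=\{y\in Z:(z,y)=0\}$.
\item A linear functional which is nonnegative on $Z$ and vanishes at a
nonzero point of $Y$ vanishes on $Y$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $y\in Y$ and $\beta\in\Phi^+$. Since $s_\beta y\in Z$, we have
$w_n^{-1}y\geqslant c_\beta(y)\,w_n^{-1}\beta$. The left side tends to $0$.
For large $n$, the root $w_n^{-1}\beta$ is negative if $\beta\in N(\omega)$
and positive otherwise. This gives the signs.

Under the converse hypothesis, $w_n^{-1}y\geqslant0$ is eventually decreasing,
with some limit $y_\infty$. The decrements tend to $0$ and every letter recurs,
so $A_Ly_\infty=0$. Hence $y_\infty=0$ by (V2). It follows that $Y$ is closed,
and it is a face by its definition. Let $0\neq k\in K$. Then $k\notin Y$. As
$c_\beta(w_nk)\geqslant0$ for $\beta\in N(w_n)$, any limit point of
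$w_nk/\hgt(w_nk)$ lies in $Y$.

(2) We may take $v=s_i$. If $\alpha_i\notin N(\omega)$, then
$s_iY=Y(s_i\omega)$. If $\alpha_i\in N(w_n)$, replace the first $n$ letters of
$\omega$ by a reduced word for $s_iw_n$.

(3) By (1) the supports of $w_n^{-1}y$ decrease, so they stabilize at some
$M\neq\emptyset$. If $i\in\partial M$, then $c_i(w_n^{-1}y)<0$ for all large
$n$. This contradicts (1), as $i$ recurs in $\omega$. So $M=L$, and
$\supp y=L$. By (2), every $vy$ has support $L$.

Suppose $R=\{\beta\in\Phi^+:c_\beta(y)=0\}$ is infinite. We claim that there
are $\beta\neq\beta'$ in $R$ with $c_\beta(\beta')c_{\beta'}(\beta)\geqslant4$.
If not, all the integers $c_\beta(\beta')$ for $\beta,\beta'\in R$ lie in
$[-3,3]$. Finitely many coroots of $R$ span all of them. By the pigeonhole
principle, two distinct $\beta,\beta'\in R$ pair equally with all these
coroots. Then $c_\beta(\beta')=c_{\beta'}(\beta)=2$, a contradiction.

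For such $\beta,\beta'$, the plane $\R\check\beta+\R\check\beta'$ contains
infinitely many coroots. By Lemma \ref{Lbasic}(3) it contains a nonzero
$z\in\check Z$. The nonzero vector $z+s_\beta z\in\check Z$ lies on the line of
this plane annihilated by $\beta$, which is rational. By Lemma
\ref{Lbasic}(1), there are thus $v\in W$ and $0\neq k\in\check K$ with
$(k,vy)=0$. Since $vy$ has full support, $(k,\alpha_i)=0$ for all $i$. This
contradicts (V2).

(4) The first claim follows from (1). If $0\neq y\in Y(\omega)\cap Y(\omega')$,
then $c_\beta(y)=0$ on the symmetric difference by (1). So this set is finite
by (3).

(5) For $y\in Y$ we have $(z,y)=(w_n^{-1}z,w_n^{-1}y)\to0$. Conversely, let
$y\in Z$ with $(z,y)=0$. Then $0\geqslant(z,s_\beta y)=-c_\beta(y)(z,\beta)$.
By (1) and (3) for $A^t$, we have $(z,\beta)>0$ for almost all
$\beta\in N(\omega)$. Hence $y\in Y$ by (1).

(6) Let $\psi$ be the functional, vanishing at $0\neq y\in Y$. From
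$0\leqslant\psi(s_\beta y)=-c_\beta(y)\psi(\beta)$ we get
$\psi(\beta)\leqslant0$ for almost all $\beta\in N(\omega)$. For $x\in K$ we
have $w_nx=x+\sum_{t\leqslant n}|c_{i_t}(x)|\beta_t$. Hence
$\psi(w_nx)\leqslant b\hgt x$, with $b$ independent of $n$ and $x$. Now let
$y'\in Y$, and fix $k$ in the interior of $K$. There are $0<t_n\to0$ with
$x(n):=w_n^{-1}y'+t_nk\in K$. Then
$0\leqslant\psi(y')\leqslant\psi(w_nx(n))\leqslant b\hgt x(n)\to0$.
\end{proof}

\section{Classification of faces}\label{S5}

We start with an observation. Let $\nu=\lambda-x$ with $x\geqslant0$. Let
$C\subset J$ be connected of infinite type, with $c_j(\nu)=0$ for all
$j\in C$. Then
\[
c_j(x|_C)=c_j(\lambda)+\sum_{i\in\partial C}|a_{ji}|\,x_i\geqslant0\qquad
(j\in C).
\]
By (V2) both sides vanish, and we conclude:
\begin{equation}\label{Eobs}
C\subset J_0,\qquad x|_{\partial C}=0,\qquad\text{and}\quad x|_C=0
\text{ unless $C$ is affine.}
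\end{equation}

\begin{pro}[Normal form]\label{Pnormal}
Every $\mu\in Q$ is $W_J$-conjugate to a point $\nu-y_1-\dots-y_m$ of the
following kind. The weight $\nu\leqslant\lambda$ is $J$-dominant, and
$S=\supp(\lambda-\nu)$ is admissible. Each $y_c$ is a nonzero point of an end
cone of a connected indefinite $L_c\subset J_0$. The subdiagrams
$S,L_1,\dots,L_m$ are mutually orthogonal.
\end{pro}

\begin{proof}
Run through $J$ cyclically, replacing the current weight $\mu_n$ by $s_j\mu_n$
whenever $c_j(\mu_n)<0$. The $\mu_n$ increase and are bounded by $\lambda$, so
they converge to some $\nu=\lambda-x$. Since the increments tend to $0$, the
weight $\nu$ is $J$-dominant, and $c_j(\nu)=0$ for each $j$ that is used
infinitely often. Let $L_1,\dots,L_m$ be the components of the set of such
$j$.

Fix $n$ beyond the last use of any other node. Then $\mu_n=\nu-\sum y_c$, with
$y_c\geqslant0$ supported in $L_c$. The rest of the process is, for each $c$,
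an infinite firing sequence along which $y_c$ tends to $0$. This sequence is a
reduced word, so $L_c$ has infinite type. If $L_c$ were affine, the invariant
form would vanish on $y_c$. Then $y_c\in\R\delta$, and no node could fire. So
$L_c$ is indefinite, and the word is filling.

By \eqref{Eobs}, $L_c\subset J_0$ and $L_c$ is orthogonal to $S=\supp x$. The
inequalities $v\mu_n\leqslant\lambda$ for $v\in W_{L_c}$ now give
$y_c\in Z_{L_c}$. Thus $y_c$ lies in an end cone. Finally, an inactive
component $C$ of $S$ has $A_C(x|_C)\leqslant0$, so it has infinite type by
(V1).
\end{proof}

\begin{lem}\label{Lint}
Let $S$ be admissible. There is a $J$-dominant $\nu\leqslant\lambda$ with
$\supp(\lambda-\nu)=S$. Every such $\nu$ lies in the relative interior of
$Q_S$, and $\dim Q_S=\sum_Cd_C$.
\end{lem}

\begin{proof}
By Lemma \ref{LQ}(2) we may assume $S$ is connected. If $S$ is inactive, $\nu$
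exists by (V1). If $S$ is active, take
$\nu=\lambda-\sum_{i\in S}\eps^{1+d(i)}\alpha_i$, where $\eps$ is small and
$d(i)$ is the distance in $S$ from $i$ to the active nodes.

If $S$ is inactive and affine, then $Q_S=\lambda-\R^{\geqslant0}\delta$ and we
are done. Otherwise \eqref{Eobs} shows that all components of
$S_0=\{j\in J\cap S:c_j(\nu)=0\}$ have finite type. So $W_{S_0}$ is finite,
and it fixes $\nu$. A point of $\lambda+\R\pi_S$ close to $\nu$ therefore has
an $S_0$-dominant conjugate close to $\nu$. That conjugate is $J$-dominant and
$\leqslant\lambda$, so it lies in $Q_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}(1)--(4)]
(1) By Lemma \ref{LQ}, $Q_T=Q_S-\sum Z_{L_c}$ is a face of $Q$ and is a direct
product. So $G(D)$ is a face, and its dimension is given by Lemma \ref{Lint}.
Conversely, take a face of $Q$ and a relative interior point of it, and
conjugate this point into normal form. Let $F_c$ be the face of the end cone
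that has $y_c$ in its relative interior. By Lemma \ref{Lint}, the point lies
in the relative interior of $G(D)$. Two faces with a common relative interior
point are equal.

(2) The condition is sufficient because $W_{J\cap S}$ preserves $Q_S$ and
$W_{T_d}$ fixes $Q_T$ pointwise. Conversely, suppose $wG(D)=G(D')$. Write
$w=w'v$, with $v\in W_{J\cap T}$ and $w'$ minimal in its coset. Let $\mu$ be a
relative interior point of $G(D)$. By Lemma \ref{Lint} and Proposition
\ref{Pends}(2),(3),
\[
\supp(\lambda-v\mu)=T,\qquad\supp(\lambda-w\mu)=T'.
\]
Apply the letters of a reduced word for $w'$ to $v\mu$, starting from the
right. Each step subtracts a simple root with coefficient $c_\beta(v\mu)$, for
some $\beta\in N(w'^{-1})\subset\Phi_J^+\setminus\Phi_T$. These coefficients
are nonnegative by Lemma \ref{LQ}(3). Hence $T\subset T'$, and by symmetry
$T=T'$.

Suppose the word has a letter outside $T_d$, and let $j$ be the rightmost one.
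The letters to its right fix $v\mu$ and commute with $W_{J\cap T}$. By the
minimality of $w'$ we have $j\notin T$. So $j$ is active or lies in
$\partial T$, and in both cases $c_j(v\mu)>0$. Then $j\in T'$, a
contradiction. Thus $w\in W_{J\cap T}\times W_{T_d}$, and $w$ acts separately
on the factors $Q_C$ of $Q_T$. The corresponding factor of $G(D)$ is all of
$Q_C$ exactly when $C\subset S$, by Proposition \ref{Pends}(1). The claim
follows.

(3) A face of the product $Q_S\times\prod F_c$ is a product of faces. Now
apply (1) to the diagram $S$.

(4) Let $z\in\check Z_{L_c}$. We claim that $(z,\mu)\geqslant0$ for all
$\mu\in Q$. By density and Lemma \ref{Lbasic}(1) we may assume
$z\in\check K_{L_c}$. Then $(z,\lambda)=0$ and $(z,\alpha_i)\leqslant0$ for
all $i\in I$, which proves the claim. Suppose now that $F_c=Y_c=Y(\omega_c)$
for all $c$, and choose $0\neq z_c\in\check Y(\omega_c)$. The affine function
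\[
\mu\longmapsto\sum_{i\notin T}(\lambda-\mu)_i+\sum_c(z_c,\mu)
\]
is nonnegative on $Q$. By Proposition \ref{Pends}(5), its zero set in $Q$ is
$G(D)$.

Conversely, let $f$ be affine and nonnegative on $Q$, with zero set $G(D)$.
Since $\lambda\in G(D)$, the function $y\mapsto f(\lambda-y)$ is linear. It is
nonnegative on $Z_{L_c}$ and zero on $F_c$, so it vanishes on $Y_c$ by
Proposition \ref{Pends}(6). Hence $F_c=Y_c$.
\end{proof}

It remains to locate $\conv V$ inside $Q$. Let $\Gamma$ be the set of
$x\geqslant0$ such that all components of $\supp x$ are active. This is a
convex cone.

\begin{lem}\label{Lhull}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\mu\in\conv V$;
\item $\lambda-w\mu\in\Gamma$ for all $w\in W_J$;
\item $\mu\in Q$, and $\mu$ has a normal form with $m=0$ and $S=S_{\min}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be $\lambda$ or $\lambda-t\alpha_i$, with $i\notin J$ and $t>0$. It
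is $J$-dominant, so applying a reduced word in $W_J$ lowers it at every step.
A step can add a node $j$ to the support only if $j$ is active or adjacent to
the current support. Hence $\lambda-w\nu\in\Gamma$ for all $w\in W_J$. By
Proposition \ref{PDK}(1), (a) implies (b). Applying (b) to a normal form gives
(c), and (c) implies (a) by Proposition \ref{PDK}(2).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Tmain}]
Let $S=S_{\min}$. By part (2), any normal form of a relative interior point of
$Q_S$ has $m=0$ and support $S$. So the relative interior of $Q_S$ lies in
$\conv V$, and $\conv V\subset Q$, by Lemma \ref{Lhull}. Taking $S=I$ gives
$\overline{\conv V}=Q$. In general, $Q_S\cap\conv V=\conv\wt_SV$ is a face of
$\conv V$ with the same relative interior as $Q_S$. By Lemma \ref{Lhull}(c)
and Lemma \ref{Lint}, the $W_J$-translates of these relative interiors cover
$\conv V$. So there are no other faces. Lastly, for any datum $D$, Lemma
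\ref{Lhull}(b) gives $G(D)\cap\conv V=Q_{S_{\min}}\cap\conv V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ctangent}]
Only the inclusion $\supset$ needs proof. By Lemma \ref{Lhull} we have
$T_\lambda V\subset\lambda-\Gamma$. If $\mu$ lies in every $T_{w\lambda}V$,
then $w\mu\in T_\lambda V$ for all $w\in W_J$. So $\mu$ satisfies condition
(b) of that lemma.
\end{proof}

\section{End cones are simplicial}\label{S6}

We return to the setting of Section \ref{S4}. The idea is to view an end cone
from a chamber in which it has size $\eps$, rescale, and let $\eps\to0$. In
the limit, the identity map of the cone splits as a sum over mutually
orthogonal subdiagrams of infinite type. Each summand detects at most one
extreme ray.

We work with sequences, usually omitting the index, and pass to subsequences
without comment. By Proposition \ref{Pends}(1),(2), every conjugate of a point
of an end cone tends to $0$ along some firing sequence: follow a filling word,
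omitting the steps that do nothing. Write $t_+=\max(t,0)$. The first two
lemmas say that only affine subdiagrams can slow down this decay.

\begin{lem}\label{Lpersist}
Let $x\in Z$ and $\Theta>0$ be sequences, such that firing sequences take $x$
to vectors of size $o(\Theta)$. Let $M$ be connected. Suppose that $x/\Theta$
converges on $M\cup\partial M$ to a vector $\xi$ with support $M$, and that
$A_M\xi\leqslant0$. Then $M$ is affine, and
$\sum_{\beta\in\Phi_M^+}c_\beta(x)_+\geqslant b\,\Theta$ eventually, for a
constant $b>0$.
\end{lem}

\begin{proof}
Firing only decreases coordinates. As long as the coordinate at each $i\in M$
exceeds $\xi_i\Theta/2$, we have $c_j<0$ for $j\in\partial M$, so no node of
$\partial M$ can fire. Firings outside $M\cup\partial M$ do not affect those
in $M$. Hence some firing sequence using only nodes of $M$ lowers the height
by at least $b\,\Theta$. The inequality follows from \eqref{Edrop}.

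Suppose $M$ is not affine. By (V2), all components of
$M_0=\{i\in M:c_i(\xi)=0\}$ have finite type. The finite group $W_{M_0}$ fixes
$\xi$, so it moves $x$ by $o(\Theta)$ and keeps $c_i<0$ for all
$i\in M\setminus M_0$. A firing sequence in $M$ therefore uses only $M_0$, and
lowers the height by $o(\Theta)$. This is a contradiction.
\end{proof}

\begin{lem}\label{Lcusp}
Let $x\in Z$ be a sequence with all $c_i(x)$ bounded above, such that firing
sequences take $x$ to vectors tending to $0$. Assume that $x_i\to\infty$ for
$i\in B$, and that $x_i$ is bounded for $i\notin B$. Then every component $M$
of $B$ is affine, $x|_{\partial M}\to0$, and
$\sum_{\beta\in\Phi_M^+}c_\beta(x)_+\to\infty$.
\end{lem}

\begin{proof}
Let $B'$ be a component of $B$ and $\Theta=\max_{i\in B'}x_i$. Let $M$ be a
component of the support of $\lim x|_{B'}/\Theta$. Lemma \ref{Lpersist}
applies, since $c_i(x)$ is bounded above and $\Theta\to\infty$. So $M$ is
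affine and the sum tends to infinity. There are finitely many strings, and
$c_\gamma(x)$ is bounded above at the start $\gamma$ of each. By
\eqref{Estring}, the sum is $O(1+1/\ell_M(x))$. Hence $\ell_M(x)\to0$, that
is, $x|_{\partial M}\to0$. In particular $M=B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsimplex}]
Let $Y$ be an end cone, and fix $y$ in its relative interior. Let $\eps$ run
through a sequence tending to $0$.

\smallskip\noindent\emph{Step 1: choice of chamber.}
Starting from $y$, fire nodes with $c_i>\eps$ for as long as possible. Each
firing lowers the height by more than $\eps$, so this stops, at some
$u^{-1}y$. Lemma \ref{Lcusp} applies to $\eps^{-1}u^{-1}y$, and gives a set
$B$ whose components are affine. Let $w$ be the minimal element of $uW_B$, and
put
\[
\hat x:=\eps^{-1}w^{-1}x\qquad(x\in\spn Y).
\]
We have $c_\beta(y)>\eps$ on $N(u)\supset N(w)$. Therefore
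\begin{equation}\label{Epast}
\beta\in\Phi^+,\ w\beta<0\quad\Longrightarrow\quad c_\beta(\hat y)<-1.
\end{equation}
Moreover $u^{-1}y$ is obtained from $w^{-1}y$ by firing nodes of $B$. So the
coordinates of $\hat y$ tend to infinity on $B$, tend to $0$ on $\partial B$,
and are bounded on $U:=L\setminus(B\cup\partial B)$. Also $w\beta>0$ for all
$\beta\in\Phi_B^+$.

\smallskip\noindent\emph{Step 2: the linear maps $\eps w$ are bounded.}
Fix $k\in\check K$ with $(k,\alpha_i)<0$ for all $i$. Put
$\hat k:=\eps w^{-1}k$ and $\kappa:=-(k,y)$. Since
$(\hat k,\alpha_i)=(k,\eps w\alpha_i)$ and each root is positive or negative,
it suffices to show that $\hat k$ is bounded.

For $\beta\in\Phi^+$ we have $(\hat k,\beta)>0$ if and only if $w\beta<0$. For
such $\beta$, the inequality $(\hat k,s_\beta\hat y)\leqslant0$ of Lemma
\ref{Lbasic}(2) reads
\begin{equation}\label{Egain}
(\hat k,\beta)\,|c_\beta(\hat y)|\leqslant\kappa.
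\end{equation}
With \eqref{Epast}, this shows $(\hat k,\beta)\leqslant\kappa$ for all
$\beta\in\Phi^+$. Furthermore a firing sequence for $A^t$ takes $\hat k$ back
to $\eps k$. So if $\hat k$ is unbounded, Lemma \ref{Lcusp} for $A^t$ gives an
affine $M$, and a string $\gamma+\Z^{\geqslant0}\delta$ in $\Phi_M^+$, with
\[
\sum_{m\geqslant0}(\hat k,\gamma+m\delta)_+\to\infty.
\]
The terms $(\hat k,\gamma+m\delta)$ decrease linearly in $m$, starting from
$a:=(\hat k,\gamma)\in(0,\kappa]$. Let $R$ be the last $m$ for which the term
is positive. Then $Ra\to\infty$. Write $\ell=\ell_M(\hat y)\geqslant0$. For
$m=\lfloor R/2\rfloor$ and $\beta=\gamma+m\delta$ we have
$(\hat k,\beta)\geqslant a/2$. We also have
$|c_\beta(\hat y)|\geqslant m\,n_\gamma\ell$, by \eqref{Estring} and
\eqref{Epast}. Hence \eqref{Egain} forces $\ell\to0$.

We can therefore choose integers $m'\to\infty$ with
$m'n_\gamma\ell\leqslant1/2$. By \eqref{Estring} and \eqref{Epast}, the root
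$\beta'=m'\delta-\gamma$ satisfies $c_{\beta'}(\hat y)\geqslant1/2$. From
$s_{\beta'}\hat y\geqslant0$ we get $\hat y\geqslant\beta'/2$, so
$M\subset B$. But then $\gamma\in\Phi_B^+$ and $w\gamma<0$, contrary to Step
1. Thus $\eps w$ is bounded. We may assume it converges to a linear map $g$,
and then $g(Z)\subset Z$.

\smallskip\noindent\emph{Step 3: splitting the identity.}
For $x\in Y$ there is $t>0$ with $ty-x\in Y$, so
$0\leqslant\hat x\leqslant t\hat y$. For each component $M$ of $B$, put
$\Theta_M:=\hgt(\hat y|_M)$. Using a basis of $\spn Y$ contained in $Y$, we
may assume that $\hat x|_U$ and $\hat x|_M/\Theta_M$ converge for all
$x\in\spn Y$. Since $\hat x|_{\partial B}\to0$, for $x\in Y$ these limits lie
in $Z_U$ and in $Z_M=\R^{\geqslant0}\delta_M$ respectively. Call them $\bar x$
and $\theta_M(x)\delta_M$. They are linear in $x$, and $\theta_M(y)>0$.

In the identity $y=\sum_i\hat y_i\,\eps w\alpha_i$, the terms with $i\notin B$
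are bounded by Step 2. The terms with $i\in B$ are $\geqslant0$, so they are
bounded as well. For $i\in M$ the coordinate $\hat y_i$ is comparable to
$\Theta_M$. So we may assume that $\Theta_M\eps w\alpha_i$ converges. Put
$p_M:=\lim\Theta_M\eps w\delta_M\in Z$. Taking the limit in $x=\eps w\hat x$
gives
\[
x=g\bar x+\sum_M\theta_M(x)\,p_M .
\]

Now apply Proposition \ref{Pnormal}, for the diagram $U$ with $\lambda=0$ and
$J=U$, to $-\bar y$. We obtain $v\in W_U$ and a decomposition
$v^{-1}\bar y=\sum_c\bar y_c$, where the supports $S_c$ of the $\bar y_c$ are
connected, of infinite type, and mutually orthogonal. For each $c$, either
$A_{S_c}\bar y_c\leqslant0$, or $\bar y_c$ lies in an end cone
$Y_c=Y(\omega_c)$ of $S_c$. In the first case $S_c$ is affine, by Lemma
\ref{Lpersist} applied to $v^{-1}\hat y$ with $\Theta=1$. We then put
$Y_c:=Z_{S_c}$, which is a ray.

For $x\in Y$, both $\bar x$ and $t\bar y-\bar x$ lie in $Z_U$. As $\sum_cY_c$
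is a face of $Z_U$, we get $v^{-1}\bar x=\sum_c\bar x_c$ with
$\bar x_c\in Y_c$. Define linear maps on $\spn Y$ by
\[
\Pi_c\,x:=gv\,\bar x_c,\qquad\Pi_M\,x:=\theta_M(x)\,p_M .
\]
They send $Y$ into $Z$, and their sum is the identity. Since $Y$ is a face of
$Z$, each of them preserves $Y$. The subdiagrams $S_c$ and $M$ are mutually
orthogonal and of infinite type, so there are at most $r(L)$ of these maps.

\smallskip\noindent\emph{Step 4: for each of these maps $\Pi$, all nonzero
vectors of $\Pi(Y)$ generate the same face of $Z$.}
This is clear if $\Pi$ has rank at most one, so let $\Pi=\Pi_c$ with $Y_c$ an
end cone. Let $0\neq x'\in Y_c$, and let $F$ be the smallest face of $Z$
containing $gvx'$. It suffices to show that $gv(Y_c)\subset F$.

By Proposition \ref{Pends}(1),(3), almost all $\beta\in N(\omega_c)$ satisfy
$c_\beta(x')>0$, $c_\beta(\bar y_c)>0$ and $v\beta>0$. For such $\beta$ we
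have $c_{v\beta}(\hat y)\to c_\beta(\bar y_c)>0$. By \eqref{Epast},
$wv\beta>0$ for small $\eps$. Hence $gv\beta\in Z$ by Lemma \ref{Lbasic}(3).
In the equation
\[
gvx'=gv(s_\beta x')+c_\beta(x')\,gv\beta
\]
both summands thus lie in $Z$, and so $gv\beta\in F$. The roots of any tail of
a filling word span $\R\pi_{S_c}$. Therefore
$gv(Y_c)\subset Z\cap\spn F=F$.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $x$ span an extreme ray of $Y$. Since $x$ is the sum of the vectors
$\Pi x\in Y$, each $\Pi x$ is a multiple of $x$, and at least one is nonzero.
By Step 4, each $\Pi$ is nonzero on at most one extreme ray. So there are at
most $r(L)$ extreme rays, and for each of them some $\Pi$ kills all the others
but not this one. Hence they are linearly independent. As $Y$ is closed and
pointed, it is generated by its extreme rays.
\end{proof}

\section{End cones of maximal dimension}\label{S7}

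\begin{proof}[Proof of Theorem \ref{Tsharp}]
For each $k\in\Z/(2d+1)$ take a pair of nodes $M_k=\{k',k''\}$. Join $k'$ to
$k''$, and join both to every node of $M_{k\pm d}$. Set $a_{ij}=-2$ on all
edges. The resulting diagram $L$ is connected and indefinite. Each $M_k$ is
affine, with null root $\delta_k=\alpha_{k'}+\alpha_{k''}$. The pairs $M_k$ and
$M_l$ are orthogonal when $0<|k-l|<d$, and adjacency makes the pairs into a
cycle of length $2d+1$. Such a cycle has at most $d$ mutually non-adjacent
vertices. Hence $r(L)=d$.

For integers $k\geqslant1$, read modulo $2d+1$ in the diagram, put
$t_k=s_{k'}s_{k''}$. For positive integers $n_k$ to be chosen, set
\[
\omega=t_1^{n_1}t_2^{n_2}\cdots,\qquad u_k=t_1^{n_1}\cdots t_k^{n_k},\qquad
\gamma_k=u_{k-1}\delta_k .
\]
The group $W_L$ is right-angled, and any two occurrences of a letter in
$\omega$ are separated by its partner, with which it does not commute. So
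$\omega$ is reduced, and it is filling.

The element $t_l$ fixes $\delta_k$ when $|k-l|<d$. Hence $\gamma_k=\delta_k$
for $k\leqslant d$, and $\gamma_{k+d}=u_{k-1}t_k^{n_k}\delta_{k+d}$. Both
simple coroots of $M_k$ take the value $-4$ on $\delta_{k+d}$, and induction
on $n$ gives
\[
t_k^{\,n}\delta_{k+d}=\delta_{k+d}+8n^2\delta_k+4n(\alpha_{k'}-\alpha_{k''}).
\]
So if $n_1,\dots,n_{k-1}$ are fixed, then
$\gamma_{k+d}=8n_k^2\gamma_k+O(n_k)$ as $n_k\to\infty$. Given $\eta>0$, we can
thus choose the $n_k$ in turn so that $\gamma_{k+d}/\hgt\gamma_{k+d}$ is
within $2^{-k}\eta$ of $\gamma_k/\hgt\gamma_k$. For $1\leqslant a\leqslant d$
the limit
\[
y^a:=\lim_{j\to\infty}\gamma_{a+jd}/\hgt\gamma_{a+jd}\in Z_L
\]
then exists, and lies within $\eta$ of $\delta_a/2$. For small $\eta$, the
vectors $y^1,\dots,y^d$ are linearly independent.

Since $\delta_k\in K$, we have $c_\beta(\gamma_k)\geqslant0$ for
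$\beta\in N(u_{k-1})$. By Proposition \ref{Pends}(1), every $y^a$ lies in
$Y(\omega)$. With Theorem \ref{Tsimplex}, this gives $\dim Y(\omega)=d$.

Finally take $d=2$, so that $|L|=10$. Attach one further node to $L$ by a
simple edge, and let $V$ be the fundamental representation of that node. Then
$J_0=L$. If $F$ is an extreme ray of $Y(\omega)$, then $\lambda-F$ is a face of
$\overline{\conv V}$, and by Theorem \ref{Tmain}(4) it is not exposed.
\end{proof}

\end{document}
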